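\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ar{\mathfrak{A}[R]}
\def\dr{\mathfrak{D}[R]}
\def\kck{K\rtimes K^\times}
\def\rx{R^\times}
\def\kx{K^\times}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\p{\mathfrak{p}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title[Uniqueness of the Partial Crossed Product Description]{Existence and Uniqueness of the Partial Crossed Product Description of the $C^*$-algebras of Integral Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

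\begin{abstract}
Boava and Exel realized the Cuntz--Li algebra $\ar$ of an integral domain with finite quotients as a partial group algebra, and hence as a partial crossed product, of the group $\kck$. We give this description for every integral domain that is not a field, and we prove that it is essentially the only one. Any description with the same commutative subalgebra, by any discrete group $\Gamma$, comes over each finitely generated subgroup $H$ of $\kck$ from an embedding of $H$ into $\Gamma$. For countable domains and for domains with finite quotients, we determine exactly when $H$ can be replaced by the whole group. As an application, we classify the algebras $\ar$ of all these integral domains up to isomorphisms that preserve the commutative subalgebra.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

In \cite{cuntz}, Cuntz associated a simple $C^*$-algebra to the affine maps of the ring $\Z$. Cuntz and Li \cite{cuntz-li} defined the corresponding algebra $\ar$ for an integral domain $R$ with finite quotients, and Li \cite{li} removed the finiteness condition. The main theorem of Boava and Exel \cite{boava-exel} states that, when $R$ has finite quotients, $\ar$ is a partial group algebra with relations of the group $G=\kck$, where $K$ is the field of fractions. It follows that $\ar$ is the crossed product by a partial action of $G$ on the profinite completion $\hat R$.

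The existence of such descriptions is now well understood. Li \cite{li-partial} and Laca and Sehnem \cite{laca-sehnem} obtained them for boundary quotients of submonoids of groups, and Bruce and Li \cite{bruce-li} built groupoid models for algebraic actions of semigroups, which include the multiplicative action of any domain. In these constructions the group is given in advance. They do not say which other groups, and which other partial actions, produce the same algebra with the same commutative subalgebra.

Our purpose is to turn the theorem of Boava and Exel into an existence and uniqueness theorem, valid for every integral domain that is not a field. We first write $\ar$ as $C^*_{\mathrm p}(G,\mc R)\cong C(\Omega)\rtimes_\theta G$. Suppose now that $\ar\cong C(\Omega)\rtimes_{\vartheta,r}\Gamma$ is another description with the same subalgebra $C(\Omega)$, where $\Gamma$ is an arbitrary discrete group. Our main result, Theorem \ref{theoremMain}, says that for every finitely generated subgroup $H$ of $G$ there are an injective homomorphism $\pi:H\to\Gamma$ and a locally constant function $\mu:\Omega\to\Gamma$ such that
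\begin{equation}\label{eqStandard}
\theta_g(\xi)=\vartheta_{\mu(\theta_g(\xi))^{-1}\,\pi(g)\,\mu(\xi)}(\xi)
\end{equation}
for all $g\in H$ and all $\xi$ in the domain of $\theta_g$. This is deduced from a superrigidity theorem: every continuous cocycle of $\theta$ with values in a discrete group is cohomologous to a homomorphism on each finitely generated subgroup (Theorem \ref{theoremLocal}).

One would like to take $H=G$. We prove that this is possible if some finite subset of $R\setminus\{0\}$ has no non-zero common periodic point in $K/R$, and that this condition is also necessary when $R$ is countable or has finite quotients. It holds, for instance, when $R\supseteq\Q$. For the domains of \cite{boava-exel} it means that $R$ is semilocal, and for finitely generated domains it means that $\dim R\geq2$. In particular it fails for $\Z$: the algebra $\mathfrak A[\Z]$ is a partial crossed product of $C(\hat\Z)$ by a residually finite group, which cannot contain $\Q\rtimes\Q^\times$. We do not know whether the condition is necessary for uncountable domains with infinite quotients.

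The closest earlier work is that of Bruce and Li \cite{bruce-li2}. Under a finite index hypothesis, they study cocycles with trivial kernel into the affine group of a second algebraic action. For rings of algebraic integers, they conclude that the pair $(\ar,C(\Omega))$ determines $K$. Here the target group is arbitrary, and nothing is assumed about the quotients, the rank or the characteristic of $R$. Specializing to affine targets, we classify the pairs $(\ar,C(\Omega))$ for all domains (Theorem \ref{theoremPairs}). The idea of shrinking to a small coset, on which a cocycle becomes constant, comes from the study of profinite actions \cite{ioana}, \cite{cortez-medynets} and is also used in \cite{bruce-li2}. The difficulty in our setting is that the translation groups involved are not finitely generated and the cosets may have infinite index. We overcome it by using the multiplications by $a$ and $a+1$ together, a device reminiscent of Baumslag's group \cite{baumslag}, and by replacing a cocycle with its values at generic points. For continuous cocycle superrigidity of shifts, see \cite{chung-jiang}.

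Section \ref{preliminaries} fixes the notation and lists the results we quote. Section \ref{existence} contains the existence part. In view of the papers above it is not new in substance, but we need its concrete form. In Section \ref{cocycles} we prove the superrigidity theorem, in Section \ref{uniqueness} we prove the main theorem, and in Section \ref{pairs} we classify the pairs.

\section{Preliminaries}\label{preliminaries}

\subsection{The $C^*$-algebra of an Arbitrary Integral Domain}

From now on, $R$ is an integral domain that is not a field, $K$ is its field of fractions and $\rx=R\setminus\{0\}$. We say that $R$ has {\bf finite quotients} if $R/mR$ is finite for all $m\in\rx$; this is assumed only where stated. Since $R$ is not a field, $\bigcap_{m\in\rx}mR=0$. A non-unit of $R$ is never a root of unity.

The group $G=\kck$ acts on $K$ by $(u,w)x=u+wx$. We call $w$ the {\bf linear part} of $(u,w)$, and we write
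$$t_u=(u,1),\qquad d_w=(0,w),\qquad P=R\rtimes\rx.$$
Every element of $G$ has the form $d_m^{-1}p$ with $m\in\rx$ and $p\in P$.

For $g\in G$, let $v_g$ be the partial isometry on $\ell^2(R)$ with $v_g\delta_x=\delta_{gx}$ if $gx\in R$, and $v_g\delta_x=0$ otherwise. Li's ring $C^*$-algebra of $R$ is simple \cite[Section 5.2]{li}, so it is faithfully represented on $\ell^2(R)$. We may therefore use the following definition, which agrees with the one in \cite{cuntz-li} and \cite{boava-exel} for finite quotients.

\begin{definition}
$\ar$ is the $C^*$-algebra generated by the isometries $v_p$, $p\in P$. It contains every $v_g$, because $v_{q^{-1}p}=v_q^*v_p$ for $p,q\in P$. We denote by $\dr$ the commutative subalgebra generated by the projections $v_gv_g^*$, $g\in G$.
\end{definition}

We will use the following lemma of B. H. Neumann.

\begin{lemma}[{\cite{neumann}}]\label{lemmaNeumann}
A group is not a union of finitely many cosets of subgroups of infinite index.
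\end{lemma}

\subsection{Partial Group Algebras and Partial Crossed Products}\label{pga}

The algebra $C^*_{\mathrm p}(G,\mc R)$ is universal for the partial representations $g\mapsto[g]$ of $G$ that satisfy a given set $\mc R$ of polynomial relations in the commuting projections $e_g=[g][g^{-1}]$. Regard each relation as a function $f$ of a subset $\xi\subseteq G$, by substituting $1$ for $e_g$ if $g\in\xi$, and $0$ otherwise. The {\bf spectrum} of $\mc R$ is the compact subspace
$$\Omega=\{\xi\subseteq G \ | \ e\in\xi \text{ and } f(g^{-1}\xi)=0 \text{ for all } f\in\mc R,\ g\in\xi\}$$
of $\{0,1\}^G$. With $\Omega_g=\{\xi\in\Omega\ |\ g\in\xi\}$, the maps $\theta_g:\Omega_{g^{-1}}\to\Omega_g$, $\theta_g(\xi)=g\xi$, form a partial action. By \cite[Theorem 4.4]{exel-laca-quigg}, $C^*_{\mathrm p}(G,\mc R)\cong C(\Omega)\rtimes_\theta G$, and $e_g$ corresponds to the characteristic function of $\Omega_g$.

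The reduced crossed product of a minimal and topologically free partial action is simple \cite[Corollary 2.9]{exel-laca-quigg}. For amenable groups, such as the solvable group $G$, full and reduced crossed products coincide \cite{exel}.

\subsection{Cocycles}\label{prelimCocycles}

The groupoid of $\theta$ is $G\ltimes\Omega=\{(g,\xi)\ |\ \xi\in\Omega_{g^{-1}}\}$. The reduced crossed product of a partial action is the reduced $C^*$-algebra of its groupoid \cite{li-partial}. We need Renault's reconstruction theorem, in the version without separability assumptions.

\begin{theorem}[{\cite{renault}, \cite{raad}}]\label{theoremRenault}
Consider partial actions of discrete groups on compact Hausdorff spaces $X$ and $Y$, the first of them topologically free. If an isomorphism of the reduced crossed products maps $C(X)$ onto $C(Y)$, then the induced homeomorphism $X\to Y$ extends to an isomorphism of the topological groupoids.
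\end{theorem}

Here the second action is automatically topologically free, because this property is equivalent to $C(Y)$ being maximal abelian.

\begin{definition}
Let $\Gamma$ be a discrete group. A {\bf cocycle} is a continuous map $c:G\ltimes\Omega\to\Gamma$ with $c(gh,\xi)=c(g,h\xi)c(h,\xi)$ whenever the right side is defined. It is {\bf pure} if $c(g,\xi)=e$ implies $g=e$. For a locally constant $\mu:\Omega\to\Gamma$, the cocycle
$$c^\mu(g,\xi)=\mu(g\xi)\,c(g,\xi)\,\mu(\xi)^{-1}$$
is said to be {\bf cohomologous} to $c$. We say that $c$ {\bf untwists} on a subgroup $H$ if there are $\mu$ and a homomorphism $\pi:H\to\Gamma$ with $c^\mu(g,\xi)=\pi(g)$ for all $g\in H$ and $\xi\in\Omega_{g^{-1}}$.
\end{definition}

An isomorphism from $G\ltimes\Omega$ onto the groupoid of a partial action of $\Gamma$, followed by the projection to $\Gamma$, is a pure cocycle. Conversely, let $c$ be pure. For given $\xi$ and $\gamma$ there is at most one $g$ with $c(g,\xi)=\gamma$, and we put $\vartheta_\gamma(\xi)=g\xi$ when it exists. This is a partial action of $\Gamma$, and $(g,\xi)\mapsto(c(g,\xi),\xi)$ is an isomorphism of groupoids (see \cite{buss-kranz}).

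\section{Partial Group Algebra Description for Arbitrary Domains}\label{existence}

For a finite set $F\subseteq G$, put $R_F=R\cap\bigcap_{g\in F}gR$ and $e_F=\prod_{g\in F}e_g$. Let $\mc R$ be the set of relations
\begin{equation}\label{eqRelations}
e_F=e_F\sum_{i=1}^k e_{(u_i,w)},
\end{equation}
imposed whenever $w\in\kx$, $k\geq0$ and $u_1+wR,\dots,u_k+wR$ is a list, without repetitions, of all the cosets of $wR$ that meet $R_F$. The relations of \cite{boava-exel} are the cases in which $F=\emptyset$ and $w$ is $1$, $1/m$ or $m$. From now on, $\Omega$ is the spectrum of $\mc R$.

For $x\in K$, let $\xi_x=\{g\in G\ |\ x\in gR\}$. Then $g\xi_x=\xi_{gx}$, and $e\in\xi_x$ if and only if $x\in R$. The map $x\mapsto\xi_x$ is injective, since $\bigcap_m mR=0$.

\begin{proposition}\label{propositionDense}
$\{\xi_x\ |\ x\in R\}$ is a dense subset of $\Omega$.
\end{proposition}

\begin{proof}
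The relations clearly vanish at $\xi_x$ for $x\in R$. If $g\in\xi_x$, then $g^{-1}\xi_x=\xi_{g^{-1}x}$ and $g^{-1}x\in R$. Hence $\xi_x\in\Omega$.

Let $\xi\in\Omega$, and let $F\subseteq\xi$ and $E\subseteq G\setminus\xi$ be finite. We must find a point of $R_F$ outside $\bigcup_{h\in E}hR$. Enlarge $F$ so that every linear part that occurs both in $E$ and in $\xi$ occurs in $F$. By \eqref{eqRelations} with $k=0$, the set $R_F$ is not empty. So it is a coset of an ideal $W$.

Take $h=(u,w)\in E$. If $w$ occurs in $F$, then $R_F$ lies in a single coset of $wR$. This coset is not $hR$, for otherwise \eqref{eqRelations} would give $h\in\xi$. If $w$ does not occur in $F$, then it does not occur in $\xi$, and \eqref{eqRelations} shows that $R_F$ meets infinitely many cosets of $wR$. In both cases, $R_F\cap hR$ is empty or a coset of a subgroup of infinite index in $W$. Now apply Lemma \ref{lemmaNeumann}.
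\end{proof}

We identify $x\in R$ with $\xi_x$. For $p\in P$, the map $\theta_p$ is defined on all of $\Omega$.

\begin{definition}\label{definitionConstructible}
A function $\varphi$ on $R$ is {\bf constructible} if there are finitely many cosets $u_i+W_i$, with $u_i\in R$ and $W_i=R\cap w_iR$ for some $w_i\in\kx$, such that $\varphi(x)$ depends only on which of these cosets contain $x$. We call them {\bf defining cosets} of $\varphi$. For an additive subgroup $I$, we say that $\varphi$ is {\bf $I$-periodic} if $\varphi(x+y)=\varphi(x)$ for all $x$ and all $y\in I$.
\end{definition}

A locally constant function on $\Omega$ depends on finitely many coordinates. So the constructible functions are exactly the restrictions to $R$ of the locally constant functions on $\Omega$, and we do not distinguish the two. A constructible function has finite range and is periodic under the non-zero ideal $\bigcap_iW_i$. In particular, a clopen neighborhood of $x\in R$ contains some $x+mR$, and therefore its closure $(x,m)\Omega$. Taking $x=0$, we obtain
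\begin{equation}\label{eqZero}
\bigcap_{m\in\rx}d_m\Omega=\{0\}.
\end{equation}
If $R$ has finite quotients, every function that is periodic under a non-zero ideal is constructible, and $\Omega=\hat R$.

\begin{theorem}\label{theoremExistence}
The map $[g]\mapsto v_g$ defines an isomorphism from $C^*_{\mathrm p}(G,\mc R)\cong C(\Omega)\rtimes_\theta G$ onto $\ar$, which carries $C(\Omega)$ onto $\dr$. The partial action $\theta$ is minimal and topologically free.
\end{theorem}

\begin{proof}
Every non-empty open set contains $p\Omega$ for some $p\in P$. So it meets every orbit and contains infinitely many points of $R$. An element $g\neq e$ fixes at most one point of $R$. Thus $\theta$ is minimal and topologically free, and $C(\Omega)\rtimes_\theta G$ is simple.

The map $g\mapsto v_g$ is a partial representation, and $v_gv_g^*$ is the projection onto $\ell^2(R\cap gR)$. Hence it satisfies $\mc R$. The resulting homomorphism onto $\ar$ is injective by simplicity.
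\end{proof}

\section{Cocycles of the Partial Action}\label{cocycles}

Fix a discrete group $\Gamma$. Let $M$ be a submonoid of $P$ containing all $t_h$, $h\in R$. An {\bf $M$-cocycle} is a family of constructible functions $c_p:R\to\Gamma$, $p\in M$, such that
$$c_{pq}(x)=c_p(qx)\,c_q(x).$$
Every cocycle $c$ gives a $P$-cocycle $c_p(x)=c(p,x)$. We write $\tau_h$ for $c_{t_h}$. If $p=(r,b)\in M$, then $t_{bh}p=pt_h$, and therefore
\begin{equation}\label{eqTransport}
\tau_{bh}(px)=c_p(x+h)\,\tau_h(x)\,c_p(x)^{-1}.
\end{equation}
Let $I$ be an ideal. The cocycle identity shows that the $p$ for which $c_p$ is $I$-periodic form a monoid, and that the $h$ for which $\tau_h$ is $I$-periodic form an additive group. We will use this freely.

For a non-unit $a\in\rx$, let
$$T_a=\{f(a)\ |\ f\in\Z[X] \text{ is monic and } f(a)\neq0\}.$$
This is a multiplicative monoid containing $a$, $a+1$ and $a^k-a^j$ for $k>j\geq0$. We call a function on $R$ {\bf $a$-integral} if it is $mR$-periodic for some $m\in T_a$. Finitely many $a$-integral functions admit a common $m$.

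The first proposition shows that, for $a$-integral cocycles, a single period serves for all the translations in $\Z[a]h$.

\begin{proposition}\label{propositionUniform}
Let $a\in\rx$ be a non-unit and let $c$ be an $M$-cocycle, where $M\supseteq R\rtimes T_a$. Assume that every $c_p$ is $a$-integral. If $I$ is an ideal and $c_{d_a}$ and $\tau_h$ are $I$-periodic, then $\tau_{sh}$ is $I$-periodic for every $s\in\Z[a]$.
\end{proposition}

\begin{proof}
Fix $x,y\in R$ with $x-y\in I$. We must show that $\tau_{sh}(x)=\tau_{sh}(y)$. Put
$$A=\Z[a],\qquad V_0=\Z x+\Z y+\Z h,\qquad V=Ax+Ay+Ah.$$
Choose $m\in T_a$ such that $\tau_x$, $\tau_y$, $\tau_h$, $c_{d_a}$ and $c_{d_{a+1}}$ are $mR$-periodic.

\noindent{\bf Step 1.} We prove that
\begin{equation}\label{eqStepOne}
\tau_k(z+l)=\tau_k(z)\qquad\text{for all } k,z\in V \text{ and } l\in mV.
\end{equation}
For a subgroup $L$ of $V$, let $E(L)$ be the set of $k\in V$ such that the restriction of $\tau_k$ to $V$ is $L$-periodic. It is a subgroup of $V$, and $V_0\subseteq E(mV)$.

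Let $k\in E(mV)$ and $b\in\{a,a+1\}$. Since $A=\Z+bA$, every point of $V$ can be written as $pz$, with $p=(r,b)$, $r\in V_0$ and $z\in V$. The function $c_p$ is $mR$-periodic. So \eqref{eqTransport} gives $\tau_{bk}(pz+bl)=\tau_{bk}(pz)$ for $l\in mV$, that is, $bk\in E(bmV)$. In particular, $ak\in E(amV)$. On the other hand, both $(a+1)k$ and $k$ belong to $E((a+1)mV)$, and hence so does their difference $ak$. As $amV+(a+1)mV=mV$, we conclude that $ak\in E(mV)$. Thus $E(mV)$ is an $A$-module containing $V_0$, which proves \eqref{eqStepOne}.

\noindent{\bf Step 2.} Let $A_N=\Z+\Z a+\dots+\Z a^N$. For $r=\sum_i r_ia^i\in A_N$, the element
$$p=(rh,a^N)=t_{r_0h}\,d_a\,t_{r_1h}\,d_a\cdots d_a\,t_{r_Nh}$$
has $c_p$ $I$-periodic. Since $\tau_{rh}(a^Nz)=c_p(z)\,c_{d_{a^N}}(z)^{-1}$, we get
\begin{equation}\label{eqStepTwo}
\tau_{rh}(a^Nx)=\tau_{rh}(a^Ny)
\end{equation}
for every $N$ and every $r\in A_N$.

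\noindent{\bf Step 3.} We find one $N$ for which \eqref{eqStepTwo} holds for all $r\in A$. Choose $n\in mT_a$ such that $c_{d_m}$ is $nR$-periodic. For $z\in V$ and $l\in nV$, we have $\tau_{ml}(mz)=\tau_{ml}(0)$ by \eqref{eqStepOne}, and so \eqref{eqTransport} gives
\begin{equation}\label{eqStepThree}
\tau_l(z)=c_{d_m}(z)^{-1}\,\tau_{ml}(0)\,c_{d_m}(z).
\end{equation}
Since $c_{d_m}$ has finite range, there is an infinite set $\mc N$ of positive integers on which $N\mapsto(c_{d_m}(a^Nx),c_{d_m}(a^Ny))$ is constant. Let $r\in nA$. By \eqref{eqStepThree}, neither side of \eqref{eqStepTwo} depends on $N\in\mc N$. By Step 2, the two sides agree for large $N$. Hence \eqref{eqStepTwo} holds for all $r\in nA$ and $N\in\mc N$.

Because $n$ is the value at $a$ of a monic polynomial, we can fix $N\in\mc N$ with $A=A_N+nA$. Write $r\in A$ as $r'+r''$, with $r'\in A_N$ and $r''\in nA$. By \eqref{eqStepOne},
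$$\tau_{rh}(z)=\tau_{r'h}(z+r''h)\,\tau_{r''h}(z)=\tau_{r'h}(z)\,\tau_{r''h}(z)\qquad(z\in V).$$
So \eqref{eqStepTwo} holds for this $N$ and all $r\in A$.

Finally, let $p=d_{a^N}$. By \eqref{eqTransport},
$$\tau_{sh}(z)=c_p(z+sh)^{-1}\,\tau_{a^Nsh}(a^Nz)\,c_p(z).$$
Each of the three factors takes the same value at $z=x$ and at $z=y$.
\end{proof}

A cocycle need not be $a$-integral, since a non-zero ideal of $R$ may meet $\Z[a]$ only in $0$. We now make it so by discarding the offending cosets. Let $\widetilde T_a$ be the monoid of all divisors in $R$ of elements of $T_a$, and let $M_a=R\rtimes\widetilde T_a$.

\begin{proposition}\label{propositionGeneric}
Let $c$ be a $P$-cocycle and let $a\in\rx$ be a non-unit. There is an $M_a$-cocycle $c'$, consisting of $a$-integral functions, such that $c'_p=c_p$ for each $p\in M_a$ for which $c_p$ is $aR$-periodic.
\end{proposition}

\begin{proof}
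Let $p\in M_a$ and fix defining cosets $u_i+W_i$ of $c_p$. Call $i$ good if $W_i$ meets $T_a$, and bad otherwise. Choose $m_p\in T_a$ lying in $W_i$ for all good $i$.

Let $n\in\widetilde T_a$ be a multiple of $m_p$, let $x\in R$, and consider the points $x+na^k$. If $i$ is good, such a point lies in $u_i+W_i$ exactly when $x$ does. If $i$ is bad, it lies in $u_i+W_i$ for at most one $k$. Indeed, for $k>j$ the element $n(a^k-a^j)$ divides an element of $T_a$, so it is not in $W_i$. We may therefore define
$$c'_p(x)=c_p(x+na^k)\qquad\text{for all sufficiently large } k.$$
This value is independent of $n$, and depends only on which good cosets contain $x$. So $c'_p$ is constructible and $m_pR$-periodic. If $c_p$ is $aR$-periodic, then $c'_p=c_p$.

Given $p,q\in M_a$, let $b$ be the linear part of $q$ and let $n=m_pm_qm_{pq}$. Then $bn\in\widetilde T_a$ and
$$c_{pq}(x+na^k)=c_p(qx+bna^k)\,c_q(x+na^k).$$
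For large $k$, this is the cocycle identity for $c'$.
\end{proof}

\begin{proposition}\label{propositionFinite}
For every cocycle $c$ and every finite set $E\subseteq P$, there is a constructible $\mu:R\to\Gamma$ such that $c^\mu_p$ is constant for all $p\in E$.
\end{proposition}

\begin{proof}
Choose a non-unit $a\in\rx$ such that, for each $p\in E$, the linear part of $p$ divides $a$ and $c_p$ is $aR$-periodic. Then $E\subseteq M_a$, and the $M_a$-cocycle $c'$ of Proposition \ref{propositionGeneric} agrees with $c$ on $E$.

Choose $m\in T_a$ such that $c'_{d_a}$, $c'_{t_r}$ and $c'_{d_b}$ are $mR$-periodic for all $(r,b)\in E$, and put $\mu=c'_{d_m}$. Let $p=(r,b)\in E$ and $q=t_{mr}d_b$. Since $m\in\Z[a]$, Proposition \ref{propositionUniform} shows that $c'_{t_{mr}}$ is $mR$-periodic, and hence so is $c'_q$. From $d_mp=qd_m$ we obtain
$$\mu(px)\,c_p(x)=c'_q(mx)\,\mu(x)=c'_q(0)\,\mu(x).$$
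Thus $c^\mu_p$ is the constant $c'_q(0)$.
\end{proof}

It remains to pass from finite sets to the groups they generate. The elements $q\in P$ for which both $c_q$ and $c^\mu_q$ are constant form a monoid. For such $q$ we have $\mu(qx)=c_q^\mu\,\mu(x)\,c_q^{-1}$, and so
\begin{equation}\label{eqConjugate}
\mu(qx)^{-1}\mu(qy)=c_q\,\mu(x)^{-1}\mu(y)\,c_q^{-1}.
\end{equation}
In particular, $\mu(qx)=\mu(qy)$ implies $\mu(x)=\mu(y)$.

\begin{claim}\label{claimIntegral}
Let $c$ be a cocycle and let $a\in\rx$ be a non-unit. If $c_{t_1}$ and $c_{d_a}$ are constant, then $c_p$ is $a$-integral for every $p\in P$.
\end{claim}

\begin{proof}
Take $\mu$ from Proposition \ref{propositionFinite} for $E=\{t_1,d_a,p\}$. Since $c_p(x)=\mu(px)^{-1}c_p^\mu\,\mu(x)$, it suffices to show that $\mu$ is $a$-integral. Let $u_i+W_i$, $1\leq i\leq n$, be defining cosets of $\mu$, divided into good and bad ones as in the proof of Proposition \ref{propositionGeneric}. Choose $m\in T_a$ in all good $W_i$, and let $x-y\in mR$.

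The $2n+1$ elements
$$q_k=d_a^{\,k}\,t_1\,d_a^{\,2n-k}=(a^k,a^{2n}),\qquad 0\leq k\leq 2n,$$
satisfy \eqref{eqConjugate}. A bad coset contains $q_kx$ for at most one $k$, and $q_ky$ for at most one $k$. So, for some $k$, both points avoid all bad cosets. They lie in the same good cosets. Hence $\mu(q_kx)=\mu(q_ky)$, and $\mu(x)=\mu(y)$.
\end{proof}

For a non-empty finite set $F\subseteq\rx$ of non-units, let $G_F$ be the group generated by $t_1$ and the $d_a$, $a\in F$. Let $P_F$ be the monoid of all $(s,b)$ in which $s\in\Z[F]$ and $b$ is a product, possibly empty, of elements of $F$. Then $G_F=P_F^{-1}P_F$. Every element of $\kx$ is a quotient of two non-units, and $t_u=d_ut_1d_u^{-1}$ for $u\neq0$. So every finitely generated subgroup of $G$ lies in some $G_F$.

\begin{remark}\label{remarkFractions}
Let $Q$ be $P_F$ or $P$, and suppose that $c_p$ is a constant $\pi(p)$ for each $p\in Q$. Then $\pi$ is a homomorphism of monoids, so it extends to the group of left fractions $Q^{-1}Q$. For $g=q^{-1}p$ in this group and $\xi\in\Omega_{g^{-1}}$, we have $c(g,\xi)=c(q,g\xi)^{-1}c(p,\xi)=\pi(g)$.
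\end{remark}

\begin{theorem}\label{theoremLocal}
Every cocycle from $G\ltimes\Omega$ to a discrete group untwists on every finitely generated subgroup of $G$.
\end{theorem}

\begin{proof}
It is enough to treat $G_F$. By Proposition \ref{propositionFinite}, after passing to a cohomologous cocycle we may assume that $c_{t_1}$ and the $c_{d_a}$, $a\in F$, are constant. By Claim \ref{claimIntegral}, Proposition \ref{propositionUniform} applies to $c$ with $I=R$ and any $a\in F$. It shows that the additive group $\{h\in R\ |\ \tau_h \text{ is constant}\}$ is stable under multiplication by each $a\in F$. This group contains $1$, so it contains $\Z[F]$. Thus $c_p$ is constant for all $p\in P_F$, and Remark \ref{remarkFractions} completes the proof.
\end{proof}

\begin{claim}\label{claimInjective}
Let $H$ be $G_F$ or $G$. If a pure cocycle $c$ untwists on $H$ to a homomorphism $\pi$, then $\pi$ is injective.
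\end{claim}

\begin{proof}
Let $c^\mu=\pi$ on $H$, and suppose that $\ker\pi$ contains $g\neq e$. Either $g$ or its commutator with $t_1$ is a non-trivial translation. Conjugating it by a suitable $d_b\in H$, we find $t_k\in\ker\pi$ with $k\in\rx$. Take a non-unit $a\in\rx$ with $d_a\in H$. Then $t_{a^ik}\in\ker\pi$ for all $i\geq0$. Since $\mu$ has finite range, it takes the same value at two distinct points $x=a^ik$ and $y=a^jk$. So $c(t_{y-x},x)=\mu(y)^{-1}\pi(t_{y-x})\mu(x)=e$, which contradicts purity.
\end{proof}

\section{Uniqueness of the Partial Crossed Product Description}\label{uniqueness}

Before stating the main theorem, we determine when cocycles untwist on the whole group.

\begin{definition}\label{definitionAperiodic}
Let $F\subseteq\rx$ be finite. A point $z\in K/R$ is a {\bf periodic point of} $F$ if there is $N\geq1$ such that $a^Nz=z$ for all $a\in F$. The domain $R$ is {\bf aperiodic} if some finite $F\subseteq\rx$ has no periodic point other than $0$.
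\end{definition}

For example, $R$ is aperiodic if there is $a\in\rx$ such that all the $a^N-1$ are units. This covers the domains containing $\Q$ and those with non-zero Jacobson radical.

\begin{proposition}\label{propositionGlobal}
If $R$ is aperiodic, then every cocycle untwists on $G$.
\end{proposition}

\begin{proof}
Let $F$ be as in Definition \ref{definitionAperiodic}. If $a_0\in\rx$ is a non-unit, every periodic point of $\{a_0\}\cup a_0F$ is a periodic point of $F$. So we may assume that $F$ consists of non-units. By Theorem \ref{theoremLocal}, we may also assume that $c_q$ is constant for $q\in P_F$. Let $p\in P$. By the same theorem, there is $\mu$ such that $c_q^\mu$ is constant for $q\in P_F\cup\{p\}$. We show that $\mu$ is constant. Then $c_p$ is constant, and Remark \ref{remarkFractions} applies.

Put $S=\Z[F]$ and $b=\prod_{a\in F}a$. Let $u_i+W_i$ be defining cosets of $\mu$. The ideal $W_i=R\cap w_iR$ is the annihilator of the class $z_i$ of $w_i^{-1}$ in $K/R$. Suppose that $S\cap W_i$ has finite index in $S$. Then $Sz_i$ is finite, so the modules $b^kSz_i$ are eventually equal. On their common value $b$ acts bijectively, and hence so does each $a\in F$. This finite module thus consists of periodic points of $F$, and it is zero. We can therefore fix $k$ such that $b^k\in W_i$ whenever $S\cap W_i$ has finite index in $S$.

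Let $x,y\in R$. By Lemma \ref{lemmaNeumann}, there is $s\in S$ such that $s+b^kx$ and $s+b^ky$ avoid all the cosets $u_i+W_i$ for which $S\cap W_i$ has infinite index in $S$. The two points are congruent modulo the remaining $W_i$. Hence $\mu(qx)=\mu(qy)$ for $q=(s,b^k)\in P_F$, and \eqref{eqConjugate} gives $\mu(x)=\mu(y)$.
\end{proof}

For the converse we use two constructions. First, let $(c^j)_j$ be a family of cocycles such that, for each $p\in P$, all but finitely many of the $c^j_p$ are constant. Then their product is a cocycle with values in the product of the target groups, taken with the discrete topology. Continuity is clear for $p\in P$, and it follows for $g=q^{-1}p$ from $c(g,\xi)=c(q,g\xi)^{-1}c(p,\xi)$.

Second, let $\p$ be a maximal ideal such that $k=R/\p$ is finite and the quotient map $x\mapsto\bar x$ is constructible. The residue map on the units of the local ring $R_\p$ extends to a homomorphism $\chi:\kx\to\bar k^\times$, since $\bar k^\times$ is divisible. Let $c^{\p}$ be the cocycle with values in $\bar k\rtimes\bar k^\times$ obtained from the homomorphism $(u,w)\mapsto d_{\chi(w)}$ by twisting with $\mu(x)=t_{\bar x}$. For $p=(r,b)\in P$,
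\begin{equation}\label{eqResidue}
c^{\p}_p(x)=\bigl(\bar r+(\bar b-\chi(b))\bar x,\ \chi(b)\bigr).
\end{equation}
If $b\notin\p$, this is the constant $(\bar r,\bar b)$. If $b\in\p$, it is $\p$-periodic and not constant.

\begin{proposition}\label{propositionResiduallyFinite}
Suppose that $R$ has finite quotients and infinitely many maximal ideals. Then there is a pure cocycle with values in a residually finite group $\Gamma$. The group $G$ does not embed into $\Gamma$, and the cocycle does not untwist on $G$.
\end{proposition}

\begin{proof}
The ring $R$ is Noetherian of dimension one. By the Krull--Akizuki theorem, each $R_\p$ is dominated by a discrete valuation ring of $K$ with finite residue field $k_\p$. Let $\chi$ be the residue map on the units of this valuation ring, extended by sending a uniformizer to $1$. Then $c^\p$ takes values in the finite group $k_\p\rtimes k_\p^\times$.

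A non-zero element of $R$ lies in finitely many maximal ideals. So $c=(c^\p)_\p$ is a cocycle with values in $\Gamma=\prod_\p(k_\p\rtimes k_\p^\times)$. If $c(q^{-1}p,\xi)=e$, then $c(p,\xi)=c(q,q^{-1}p\xi)$. By \eqref{eqResidue}, $p$ and $q$ are then congruent modulo infinitely many $\p$, so $p=q$. Thus $c$ is pure.

Every non-trivial normal subgroup of the infinite group $G$ contains a non-trivial translation, and hence contains $t_1$. So $G$ is not residually finite and does not embed into $\Gamma$. The last assertion follows from Claim \ref{claimInjective}.
\end{proof}

\begin{proposition}\label{propositionCountable}
If $R$ is countable and not aperiodic, then some pure cocycle does not untwist on $G$.
\end{proposition}

\begin{proof}
Write $\rx$ as an increasing union of finite sets $F_n$, with $2\in F_1$ if the characteristic is zero. Choose $z_n\in K\setminus R$ and $N_n\geq1$ such that the proper ideal $W_n=R\cap z_n^{-1}R$ contains $a^{N_n}-1$ for all $a\in F_n$. The image of $S_n=\Z[F_n]$ in $R/W_n$ is then a finite ring, in which the elements of $F_n$ are units. Pick a non-zero $b_n\in W_n$. We construct a cocycle $c^n$ such that
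\begin{enumerate}[(a)]
\item $c^n_{(r,a)}$ is constant for $r\in S_n$ and $a\in F_n$;
\item $c^n_{d_{b_n}}$ is $W_n$-periodic and not constant.
\end{enumerate}
{\bf Case 1.} If $S_n+W_n\neq R$, let $\nu:R\to\Z$ be the characteristic function of $S_n+W_n$. It is constructible, and we put $c^n(g,\xi)=\nu(g\xi)-\nu(\xi)$. The functions in (a) vanish, and the function in (b) is $1-\nu$.

\noindent{\bf Case 2.} If $S_n+W_n=R$, then $R/W_n$ is finite. Take a maximal ideal $\p\supseteq W_n$ and put $c^n=c^\p$. Both properties follow from \eqref{eqResidue}.

By (a), the product of all the $c^n$ and of $(g,\xi)\mapsto g$ is a cocycle $c$. The last factor makes it pure. Suppose that $c^\mu$ is a homomorphism on $G$, and let $a\in\rx$ be such that $\mu$ is $aR$-periodic. Then every $c_p$ is $aR$-periodic. Take $n$ with $a\in F_n$. Since $aR+W_n=R$, the function $c^n_{d_{b_n}}$ is constant, contrary to (b).
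\end{proof}

We now return to the algebra $\ar$, with $\dr$ identified with $C(\Omega)$.

\begin{definition}
A {\bf description} of $\ar$ by a discrete group $\Gamma$ is a partial action $\vartheta$ of $\Gamma$ on $\Omega$ for which there is an isomorphism $\ar\to C(\Omega)\rtimes_{\vartheta,r}\Gamma$ that is the identity on $C(\Omega)$. It is {\bf standard over} a subgroup $H$ of $G$ if there are an injective homomorphism $\pi:H\to\Gamma$ and a locally constant $\mu:\Omega\to\Gamma$ such that \eqref{eqStandard} holds for all $g\in H$ and $\xi\in\Omega_{g^{-1}}$.
\end{definition}

Since $\ar$ is simple, a description as a full crossed product is also one as a reduced crossed product. So the definition includes every presentation of $\ar$ as a partial group algebra with relations in which the projections $e_\gamma$ generate $\dr$. After conjugating $\pi$, we can assume that $\mu=e$ on a clopen neighborhood $U$ of $0$. Then \eqref{eqStandard} says, in particular, that $\vartheta_{\pi(g)}(\xi)=\theta_g(\xi)$ whenever $\xi$ and $\theta_g(\xi)$ lie in $U$.

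\begin{theorem}\label{theoremMain}
Let $R$ be any integral domain that is not a field. Then $\ar\cong C^*_{\mathrm p}(\kck,\mc R)\cong C(\Omega)\rtimes_\theta(\kck)$, and this description is unique in the following sense.
\begin{enumerate}[(i)]
\item Every description of $\ar$, by any discrete group, is standard over every finitely generated subgroup of $\kck$.
\item If $R$ is aperiodic, every description is standard over $\kck$.
\item If $R$ is countable or has finite quotients, and is not aperiodic, then some description is not standard over $\kck$.
\end{enumerate}
\end{theorem}

\begin{proof}
The isomorphisms are those of Theorem \ref{theoremExistence}. By Theorem \ref{theoremRenault}, a description $\vartheta$ gives a pure cocycle $c$ with $\theta_g(\xi)=\vartheta_{c(g,\xi)}(\xi)$. As $\vartheta$ is topologically free, $c$ is the only continuous function with this property. So $\vartheta$ is standard over $H$ exactly when $c$ untwists on $H$ to an injective homomorphism.

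Now (i) and (ii) follow from Theorem \ref{theoremLocal}, Proposition \ref{propositionGlobal} and Claim \ref{claimInjective}. Every pure cocycle comes from a description (Section \ref{prelimCocycles}). A domain that is not aperiodic has zero Jacobson radical, and hence infinitely many maximal ideals. So (iii) follows from Propositions \ref{propositionResiduallyFinite} and \ref{propositionCountable}.
\end{proof}

For instance, $\ar$ has no description by a nilpotent group or by a free group, since $G_F$ is solvable and not nilpotent.

\begin{corollary}\label{corollaryExamples}
\
\begin{enumerate}[(i)]
\item If $R$ has finite quotients, the following are equivalent: $R$ is semilocal; every description is standard over $\kck$; the group $\kck$ embeds into the group of every description.
\item If $R$ is finitely generated as a ring, then every description is standard over $\kck$ if and only if $\dim R\geq2$.
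\end{enumerate}
\end{corollary}

\begin{proof}
A semilocal domain has non-zero Jacobson radical, so (i) follows from Theorem \ref{theoremMain}(ii) and Proposition \ref{propositionResiduallyFinite}. A finitely generated domain of dimension one has finite quotients and infinitely many maximal ideals, so it is covered by (i).

Let $R$ be finitely generated, with $\dim R\geq2$. Let $F$ consist of non-zero ring generators, an element $f\neq0$ such that $R[1/f]$ is normal and, in characteristic zero, the element $2$. Suppose that the class of $z\in K\setminus R$ is a periodic point of $F$. Its annihilator $W$ is a proper ideal of finite index. Take a maximal ideal $\p\supseteq W$. Since $f$ is a unit modulo $W$, the ring $R_\p$ is normal, and its dimension is $\dim R\geq2$. It is the intersection of its localizations at primes of height one, and none of these primes contains $W$. Hence $z\in R_\p$, which contradicts $W\subseteq\p$. So $R$ is aperiodic.
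\end{proof}

\begin{remark}
The commutative subalgebra has to be fixed in Theorem \ref{theoremMain}. By \cite[Corollary 1.3]{li-luck}, $\mathfrak A[\Z[i]]\cong\mathfrak A[\Z]$. So $\mathfrak A[\Z[i]]$ is a partial crossed product by $\Q\rtimes\Q^\times$, a group with no element of order $4$.
\end{remark}

\section{Classification of the Pairs $(\ar,\dr)$}\label{pairs}

When the target is itself an affine group, no condition on $R$ is needed to untwist on all of $G$. A field embedding $\sigma$ induces a homomorphism of the affine groups, which we also denote by $\sigma$.

\begin{proposition}\label{propositionAffine}
Let $L$ be a field and let $c:G\ltimes\Omega\to L\rtimes L^\times$ be a pure cocycle. Then there are a field embedding $\sigma:K\to L$ and a locally constant $\mu$ such that $c^\mu(g,\xi)=\sigma(g)$ for all $(g,\xi)$.
\end{proposition}

\begin{proof}
Fix a non-unit $a\in\rx$ and let $H=G_{\{a\}}$. By Theorem \ref{theoremLocal} and Claim \ref{claimInjective}, we may replace $c$ by a cohomologous cocycle that equals an injective homomorphism $\pi$ on $H$.

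Let $p\in P$ and take $\mu$ from Proposition \ref{propositionFinite} for $\{t_1,d_a,p\}$. By \eqref{eqConjugate}, conjugation by $\pi(H)$ permutes the finite set of the elements $\mu(x)^{-1}\mu(y)$. So these elements commute with $\pi(H')$ for a subgroup $H'$ of finite index in $H$. The group $H'$ contains a non-trivial power of $d_a$ and a non-trivial translation, so $\pi(H')$ is not abelian. But in $L\rtimes L^\times$ the centralizer of every non-trivial element is abelian. Hence $\mu$ is constant, and so is $c_p$. By Remark \ref{remarkFractions}, $c$ is a homomorphism $\pi$ on $G$. It is injective, by Claim \ref{claimInjective} applied to the original cocycle.

Translations are commutators in $G$, so $\pi(t_u)=t_{\beta(u)}$ for an injective additive map $\beta$. Let $\sigma(w)$ be the linear part of $\pi(d_w)$, and put $\sigma(0)=0$. From $t_w=d_wt_1d_w^{-1}$ we get $\beta(w)=\sigma(w)\beta(1)$. So $\sigma$ is additive as well as multiplicative. All the $\pi(d_w)$ commute with $\pi(d_a)$, and hence fix its unique fixed point $y\in L$. Conjugation by $(y,\beta(1))^{-1}$ now turns $\pi$ into $\sigma$.
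\end{proof}

Let $\mc B(R)$ be the smallest family of subsets of $K$ that contains the sets $gR$, $g\in G$, and is closed under finite unions and differences. It is $G$-invariant, and each of its members lies in $m^{-1}R$ for some $m\in\rx$. Its members contained in $R$ are the traces of the clopen subsets of $\Omega$. Two members $X$ and $Y$ are {\bf equidecomposable} if there are finite partitions $X=\bigsqcup X_j$ and $Y=\bigsqcup g_jX_j$, with $X_j\in\mc B(R)$ and $g_j\in G$.

\begin{theorem}\label{theoremPairs}
Let $R_1$ and $R_2$ be integral domains that are not fields, with fields of fractions $K_1$ and $K_2$. The following are equivalent.
\begin{enumerate}[(i)]
\item Some isomorphism $\mathfrak A[R_1]\to\mathfrak A[R_2]$ maps $\mathfrak D[R_1]$ onto $\mathfrak D[R_2]$.
\item Some field isomorphism $\sigma:K_1\to K_2$ carries $\mc B(R_1)$ onto $\mc B(R_2)$ and carries $R_1$ onto a set equidecomposable with $R_2$.
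\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Theorem \ref{theoremRenault}, there is an isomorphism $(g,\xi)\mapsto(c(g,\xi),\phi(\xi))$ from $G_1\ltimes\Omega_1$ onto $G_2\ltimes\Omega_2$. Proposition \ref{propositionAffine} gives $\sigma:K_1\to K_2$ and $\mu$ with $c^\mu=\sigma$. In the same way, the inverse isomorphism gives $\sigma':K_2\to K_1$. If $g\xi=\xi$, then $c(g,\xi)$ is conjugate to $\sigma(g)$. So, on isotropy groups, the two isomorphisms transform linear parts by $\sigma$ and by $\sigma'$. Applying this to the elements $(d_w,0)$, $w\in K_2^\times$, we see that $\sigma\sigma'$ is the identity. Thus $\sigma$ is an isomorphism with inverse $\sigma'$.

For $\xi\in\Omega_1$, consider the subset $\psi(\xi)=\mu(\xi)\phi(\xi)$ of $G_2$. It satisfies $\psi(g\xi)=\sigma(g)\psi(\xi)$. In particular, $\psi(0)$ is fixed by all $d_w$, $w\in K_2^\times$. Write $\mu(0)=d_m^{-1}p$, with $m\in R_2^\times$ and $p\in R_2\rtimes R_2^\times$. Then $\psi(0)=d_m\psi(0)=p\phi(0)\in\Omega_2$, and \eqref{eqZero} gives $\psi(0)=\xi_0$. Hence $\psi(x)=\xi_{\sigma(x)}$ for $x\in R_1$. Since $\phi(x)$ contains $e$, it follows that $\phi(x)$ is the point
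$$\phi(x)=\mu(x)^{-1}\sigma(x)$$
of $R_2$. By symmetry, $\phi$ restricts to a bijection $R_1\to R_2$. Being a homeomorphism, it matches the members of $\mc B(R_1)$ inside $R_1$ with the members of $\mc B(R_2)$ inside $R_2$.

The function $\mu$ is constant on a non-zero ideal $I$ of $R_1$. Given $X\in\mc B(R_1)$, choose $n\neq0$ with $nX\subseteq I$. Then $\sigma(nX)=\mu(0)\phi(nX)\in\mc B(R_2)$, so $\sigma(X)\in\mc B(R_2)$. The same argument applies to $\sigma'$. Finally, the level sets of $\mu$ give an equidecomposition of $\sigma(R_1)$ with $R_2$.

Assume (ii), and identify the fields by $\sigma$. The equidecomposition is a bijection $R_1\to R_2$ that is affine on each of finitely many members of $\mc B(R_1)=\mc B(R_2)$. The associated unitary $\ell^2(R_1)\to\ell^2(R_2)$ conjugates $\mathfrak D[R_1]$ onto $\mathfrak D[R_2]$. It conjugates each $v_g$ to a finite sum of operators $v_{g'}f$, with $f$ a projection in $\mathfrak D[R_2]$. The inverse unitary has the same property, and (i) follows.
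\end{proof}

We finish by making condition (ii) explicit for two classes. The first includes all Noetherian normal domains and all unique factorization domains. The second is the class considered in \cite{boava-exel}.

\begin{corollary}
\
\begin{enumerate}[(i)]
\item If $R_1$ and $R_2$ are completely integrally closed, their pairs are isomorphic if and only if $R_1\cong R_2$.
\item If $R_1$ and $R_2$ have finite quotients, their pairs are isomorphic if and only if there is a field isomorphism $\sigma:K_1\to K_2$ such that $\sigma(R_1)\cap R_2$ has finite index in $\sigma(R_1)$ and in $R_2$, and the two indices are congruent modulo
$$\kappa=\gcd\{\,|R_1/mR_1|-1\ :\ m\in R_1^\times\}.$$
\end{enumerate}
\end{corollary}

\begin{proof}
We identify the fields by $\sigma$ throughout.

(i) If $\mc B(R_1)=\mc B(R_2)$, then $mR_2\subseteq R_1$ for some $m\in R_1^\times$. So every element of $R_2$ is almost integral over $R_1$, and $R_2\subseteq R_1$. By symmetry, $R_1=R_2$. The converse is clear.

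(ii) Here $\mc B(R_1)$ consists of the sets that are finite unions of cosets of $mR_1$ for some $m\in R_1^\times$. Put $R_0=R_1\cap R_2$. If $R_2\in\mc B(R_1)$, then some $mR_1$ has finite index in $R_2$, so $R_0$ has finite index in both rings. Conversely, suppose that it does. The finite module $R_1/R_0$ over the infinite ring $R_0$ is annihilated by some $m\neq0$. So $mR_1\subseteq R_0$, and $R_0,R_2\in\mc B(R_1)$. By symmetry, $\mc B(R_1)=\mc B(R_2)$.

For $X\in\mc B(R_1)$, write $X$ as a union of cosets of some $mR_1$ and let $n(X)\in\Z/\kappa\Z$ be their number. Replacing $m$ by $mm'$ multiplies the number by $|R_1/m'R_1|\equiv1$. So $n$ is well defined, additive and invariant under affine maps. Hence equidecomposable sets have the same $n$.

The converse holds for non-empty sets. Indeed, each of them is a disjoint union of affine copies of $R_1$, and by subdividing one copy we can increase the number of copies by any $|R_1/mR_1|-1$. Two numbers that are congruent modulo $\kappa$ can be made equal in this way.

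Finally, $n(R_i)=[R_i:R_0]\,n(R_0)$ and $n(R_1)=1$, so $n(R_0)$ is invertible. Therefore $n(R_1)=n(R_2)$ exactly when the two indices are congruent.
\end{proof}

\end{document}
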